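\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\EQ}{\begin{equation}}
\newcommand{\EN}{\end{equation}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\Xe}{X_{\rm eff}}
\newcommand{\V}{{\cal V}}
\newcommand{\bd}{\bar\partial}

\begin{document}
\begin{titlepage}
\vspace*{2cm}
\begin{center}
{\large\bf Convexity and sharp bounds for multipoint correlators\\
of disorder operators in massive ghost theories}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1.5cm}

\begin{abstract}
\noindent
We study an arbitrary number of disorder operators, with unitary and possibly
non-commuting monodromies, in the two-dimensional free massive bosonic and
fermionic theories, both ordinary and ghost. Up to a sign fixed by the
statistics, the logarithm of the normalised correlator is the same function in
the four cases. We show that this function is plurisubharmonic in the
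positions. As a consequence it is non-negative, monotonic and convex in the
logarithm of the mass, for every configuration. For abelian monodromies with
non-integer total charge we obtain the short distance limit in closed form and
prove that it bounds the correlator at all distances. The limit contains the
Gram determinant of a set of zero modes. Integration over these modes is the
mechanism, left unidentified by Delfino, Mosconi and Mussardo, which sets the
short distance exponent of the bosonic ghost when the total charge exceeds one.
\end{abstract}
\end{titlepage}

{\bf 1.}\,\,
A free massive theory in two dimensions has non-trivial correlation functions
as soon as one inserts disorder operators, around which the elementary fields
are multivalued. There are four basic theories of this kind. They are labelled
by $S=1$ for bosons and $S=-1$ for fermions, and by $\varepsilon=1$ for
ordinary fields and $\varepsilon=-1$ for ghosts. The fields are scalars when
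$S=\varepsilon$ and spinors when $S=-\varepsilon$. Let $\Phi_\alpha$,
$0<\alpha<1$, be the operator producing the phase $e^{2i\pi\alpha}$, and let
$\tilde\Phi=\Phi/\langle\Phi\rangle$. Delfino, Mosconi and Mussardo \cite{DMM}
showed that
\EQ
\langle\tilde\Phi_\alpha(x)\tilde\Phi_{\alpha'}(0)\rangle
=e^{S\,\Upsilon_{\alpha,\alpha'}(m|x|)}
\label{two}
\EN
in all four theories, where $\Upsilon_{\alpha,\alpha'}$ is the Painlev\'e
function known from the ordinary case \cite{SMJ,BL,DGM}. They could not account
for the short distance behaviour that (\ref{two}) implies for the bosonic ghost
when $\alpha+\alpha'>1$.

For more than two operators one has a system of non-linear equations \cite{SMJ}
from which it is hard to read the behaviour of the correlator at finite
distances. In this note we obtain statements which hold for any number of
operators and at all distances.

We take $r$ copies of the theory and insert operators at distinct points
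$x_1,\dots,x_N$ of the complex plane. The fields have monodromy $g_j\in U(r)$
around $x_j$ and $g_\infty$ around a large circle. The $g_j$ need not commute,
and the monodromy is kept fixed when the points move\footnote{For $r>1$ the
correlators are then functions on the universal cover of the space of
configurations.}. If $g$ has eigenvalues $e^{2i\pi\alpha_\mu}$, with
$0\le\alpha_\mu<1$, we set $X(g)=\sum_\mu\alpha_\mu(1-\alpha_\mu)$, and we define
\EQ
\gamma=\sum_{j=1}^NX(g_j)-X(g_\infty)\,.
\EN
We will prove three results.

\medskip\noindent
{\bf (A)} {\em In the four theories
\EQ
\langle\tilde\Phi_{g_1}(x_1)\dots\tilde\Phi_{g_N}(x_N)\rangle
=e^{S\,\Upsilon(x)}\,,
\label{main}
\EN
with $\Upsilon$ independent of $S$ and $\varepsilon$. The function $\Upsilon$
is plurisubharmonic: the matrix
$\partial^2\Upsilon/\partial x_j\partial\bar x_l$ is positive semidefinite.}

\medskip\noindent
{\bf (B)} {\em For every configuration $x$, the function $\Upsilon(tx)$, $t>0$,
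is non-negative, non-increasing and convex in $\ln t$. The running exponent
$-t\partial_t\Upsilon(tx)$ decreases from $\gamma$ at $t=0$ to $0$ at
$t=\infty$. The decrease is strict unless $\gamma=0$, in which case $\Upsilon$
vanishes identically.}

\medskip
For the third result we take $r=1$ and charges $0<\alpha_j<1$ with non-integer
sum,
\EQ
\alpha_1+\dots+\alpha_N=k+\beta\,,\qquad k=0,1,2,\dots\,,\qquad 0<\beta<1\,.
\label{kbeta}
\EN
With $G$ the Barnes function, we introduce
\EQ
\omega(z)=\prod_j(z-x_j)^{\alpha_j}\,,\qquad
\V(\alpha)=\frac{(m/2)^{\alpha^2}}{G(1+\alpha)G(1-\alpha)}\,,
\EN
the $k\times k$ matrix
\EQ
B_{ab}=\frac1{2\pi}\int d^2z\,\frac{z^a\bar z^b}{|\omega(z)|^2}\,,
\qquad a,b=0,\dots,k-1\,,
\label{gram}
\EN
and the function (the determinant is $1$ for $k=0$)
\EQ
W(x)=\frac{\V(\beta)}{\prod_j\V(\alpha_j)}\,
\prod_{i<j}|x_i-x_j|^{2\alpha_i\alpha_j}\,\det(mB)\,.
\label{W}
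\EN

\noindent
{\bf (C)} {\em The product $W(tx)\,e^{\Upsilon(tx)}$ is a non-decreasing
function of $t$ which tends to $1$ as $t\to0$. The correlator (\ref{main}) is
therefore asymptotic to $W^{-S}$ at short distances, and at all distances}
\EQ
\Big\langle\prod_j\tilde\Phi_{\alpha_j}(x_j)\Big\rangle
\begin{cases}
\ \ge\max(1,W^{-1}) & \mbox{\em for bosons and bosonic ghosts,}\\
\ \le\min(1,W) & \mbox{\em for fermions and fermionic ghosts.}
\end{cases}
\label{bounds}
\EN

The linear problem on which the proofs rest is due to Sato, Miwa and Jimbo
\cite{SMJ}, who also found the inversion between bosons and fermions. Palmer
\cite{Palmer} interpreted their $\tau$-function as a determinant. Cecotti and
Vafa \cite{CV} related the Ising case to the $tt^*$ equations and observed that
the logarithm of the associated $\tau$-function is a K\"ahler potential. The
positivity in (A) is the counterpart of their observation for general unitary
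monodromy. At short distances, the two-point amplitude is known
\cite{BT,LZ} and has recently been used in a construction from the sine-Gordon
measure \cite{BMW}. For $N$ fermionic operators of zero total charge, the limit
of the logarithmic derivative was obtained in \cite{Palmer2}, without the
constant. To our knowledge (B) and (C) are new for $N\ge3$.

Besides textbook analysis we quote only two facts, Eqs.\,(\ref{one}) and
(\ref{known}) below. The second one is needed only for (C).

\vspace{.3cm}
{\bf 2.}\,\,
Let $H$ be the Laplacian $-\Delta$ acting on fields with the given monodromy,
defined by closing the form $\int|\nabla u|^2$ on fields that vanish near the
points $x_j$. Let $R=(H+m^2)^{-1}$. The Dirac operator is
\EQ
D=\begin{pmatrix}0&-Q^\dagger\\ Q&0\end{pmatrix},
\EN
where $Q$ is the closure of $2\bd$ on the same fields, so that $Q^\dagger Q=H$.
We write $R_-=(QQ^\dagger+m^2)^{-1}$, and use a subscript $0$ for the theory
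without insertions.

The functional integral gives $Z=\det(H+m^2)^{-S}$ for scalars and
$Z=\det(D+m)^{-S}$ for spinors, divided by the same quantity without
insertions. We define these ratios through their mass derivatives. Since the
diagonal blocks of $(D+m)^{-1}$ are $mR$ and $mR_-$, this means
\EQ
m\partial_m\ln Z=S\left[\Xe(m)-\delta_{S,-\varepsilon}\,m^2\,\Tr(R_--R)\right],
\qquad \Xe(m)=2m^2\,\Tr(R_0-R)\,.
\label{Z}
\EN
Here $\Tr$ is the integral over the plane of the traced difference of the
kernels at coinciding points. The normalised correlator is $Z/\prod_jZ_j$,
where $Z_j$ refers to the $j$-th operator alone. The integration constant is
fixed by the cluster property: the ratio tends to $1$ as $m\to\infty$.

The Feynman--Kac formula gives
\EQ
\Xe(m)=2m^2\int_0^\infty dT\,e^{-m^2T}q(T)\,,\qquad
q(T)=\int\frac{d^2z}{4\pi T}\,{\mathbb E}_{z,T}\left[r-\tr U(\ell)\right].
\label{FK}
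\EN
The expectation is over Brownian loops $\ell$ of duration $T$ based at $z$, and
$U(\ell)$ is the monodromy along $\ell$. For a single operator it is known that
\cite{CDO}
\EQ
q(T)=\tfrac12X(g)\,,\qquad\mbox{so that}\qquad \Xe=X(g)\,.
\label{one}
\EN

Call the disc of $\ell$ the smallest disc centred at $z$ which contains $\ell$.
Its radius has a Gaussian tail on the scale $\sqrt T$. If the disc contains no
$x_j$, then $U(\ell)=1$, and this shows that $q$ is bounded. If it contains only
$x_j$, then $U(\ell)$ is conjugate to $g_j^{n_j}$, where $n_j$ is the winding
number around $x_j$. We define
\begin{align}
\Upsilon&=\int_m^\infty\frac{dm'}{m'}\Big[\sum_jX(g_j)-\Xe(m')\Big]
\label{Ups}\\
&=\int d\mu(\ell)\Big[\tr U(\ell)-r-\sum_j\big(\tr g_j^{n_j}-r\big)\Big]\,,
\label{loops}
\end{align}
where $\mu$ is the measure on loops obtained by weighting ${\mathbb E}_{z,T}$
with $e^{-m^2T}d^2z\,dT/4\pi T^2$. Representations of this type are familiar from
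the Brownian loop soup \cite{CGK}.

The integrand of (\ref{loops}) vanishes unless the disc of $\ell$ contains two
of the points. Such loops have finite measure, which is exponentially small at
large $m$. Hence $\Upsilon$ is finite, and both $\Upsilon$ and
$m\partial_m\Upsilon$ tend to zero as $m\to\infty$, locally uniformly in $x$.
The function $\Upsilon$ is real, depends only on the products $mx_j$, and is
invariant under rigid motions. By (\ref{Z}), Eq.\,(\ref{main}) holds for the two
scalar theories.

We also need the opposite limit. By scaling, $q(T)$ equals $q(1)$ for the
configuration $x/\sqrt T$. Almost every loop avoids the origin. For $T$ large
enough its monodromy is therefore conjugate to $g_\infty^n$, with $n$ its
winding number around the origin. Dominated convergence and (\ref{one}) give
$q(T)\to X(g_\infty)/2$, and then
\EQ
\lim_{m\to0}\Xe(m)=X(g_\infty)\,.
\label{IR}
\EN

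\vspace{.3cm}
{\bf 3.}\,\,
We now compute the derivatives of $\Upsilon$ with respect to the positions. We
follow the method of \cite{SMJ}, but give the derivation because everything
depends on the signs. We write $\partial=\partial/\partial z$ and
$\partial_j=\partial/\partial x_j$.

Near $x_j$ set $\zeta=z-x_j=\rho e^{i\theta}$ and diagonalise $g_j$. Components
with trivial monodromy are required to be smooth and play no role. The other
components, for all the points together, are labelled by $I,J$ and have
exponents $0<\alpha_I<1$. Let $E_j$ be the diagonal projector on the labels
which belong to $x_j$. The functions
\EQ
w_\nu=I_\nu(m\rho)\,e^{i\nu\theta}\,,\qquad
\tilde w_\nu=I_\nu(m\rho)\,e^{-i\nu\theta}
\EN
solve $\Delta u=m^2u$ and satisfy
\EQ
\tfrac2m\partial w_\nu=w_{\nu-1}\,,\quad
\tfrac2m\bd w_\nu=w_{\nu+1}\,,\quad
\tfrac2m\partial\tilde w_\nu=\tilde w_{\nu+1}\,,\quad
\tfrac2m\bd\tilde w_\nu=\tilde w_{\nu-1}\,.
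\label{ladder}
\EN

By a solution we mean a square integrable field which satisfies $\Delta u=m^2u$
away from the points. Solutions decay exponentially. The component $I$ has the
local expansion
\EQ
a_Iw_{\alpha_I-1}+b_I\tilde w_{-\alpha_I}+c_Iw_{\alpha_I}
+d_I\tilde w_{1-\alpha_I}+\dots\,,
\label{local}
\EN
where the dots contain Bessel functions of order larger than one. A solution
with $a=b=0$ is in the domain of $H$, so it vanishes. Conversely, any values of
$a$ and $b$ can be realised by cutting off the singular terms and correcting the
result with $R$.

Let $e_I$ be the solution with $a=0$, $b_J=\delta_{IJ}$, and $f_I$ the solution
with $b=0$, $a_J=\delta_{IJ}$. We define the matrices
\EQ
M_{JI}=c_J(e_I)\,,\qquad P_{JI}=c_J(f_I)\,.
\EN
For a single operator $e=\tilde w_{-\alpha}-w_\alpha$ and
$f=w_{\alpha-1}-\tilde w_{1-\alpha}$, both of which decay like $e^{-m\rho}$.
Using these as the cut off solutions, we see that $M\to-1$ and $P\to0$
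exponentially as $m\to\infty$, locally uniformly in $x$.

By (\ref{ladder}) and uniqueness, $\frac2m\partial e_I=\sum_Jf_JM_{JI}$. The
coefficients $d$ and $c$ of this relation give
\EQ
d_J(f_I)=(M^{-1})_{JI}\,,\qquad
c_J(\tfrac2m\partial e_I)=(PM)_{JI}\,.
\label{inverse}
\EN

Now take $u=\sum_Ib_Ie_I$ and integrate the identity
$\bd(u^\dagger\partial u)=|\partial u|^2+\frac{m^2}4|u|^2$ outside small discs
around the points. The only term of $u^\dagger\partial u$ which contributes on
the small circles is $\bar b_Ic_I/[\Gamma(\alpha_I)\Gamma(1-\alpha_I)\zeta]$.
With $\sigma={\rm diag}(\sin\pi\alpha_I)$ we obtain
\EQ
\int d^2z\left(|\partial u|^2+\tfrac{m^2}4|u|^2\right)=-\,b^\dagger\sigma M\,b\,.
\EN
It follows that
\EQ
h=-\sigma^{1/2}M\sigma^{-1/2}
\label{h}
\EN
is Hermitian and positive definite.

Let $v$ be a decaying field which is bounded near the points, and let $c_I(v)$ be
read from the term in $\zeta^{\alpha_I}$ of its expansion. Green's formula and
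the Wronskian of $I_{-\alpha}$ and $I_\alpha$ give
\EQ
c_I(v)=\kappa_I\,\langle e_I,(m^2-\Delta)v\rangle\,,\qquad
\kappa_I=\frac1{4\sin\pi\alpha_I}\,.
\label{green}
\EN
In particular $c_I(R(\cdot,y))=\kappa_Ie_I(y)^\dagger$. We also apply
(\ref{green}) to the fields $(m\partial_m+\alpha_J)e_J$ and
$(m\partial_m+1-\alpha_I)f_I$. They are bounded near the points, because
$m\partial_m$ acts on $w_\nu$ and $\tilde w_\nu$ as $\rho\partial_\rho$. The
operator $m^2-\Delta$ maps them to $-2m^2e_J$ and $-2m^2f_I$. Hence
\begin{align}
2m^2\kappa_I\langle e_I,e_J\rangle&=-(m\partial_m+\alpha_I+\alpha_J)M_{IJ}\,,
\label{ee}\\
2m^2\kappa_I\langle e_I,f_I\rangle&=-(m\partial_m+1)P_{II}\,.
\label{ef}
\end{align}

All these objects depend smoothly on $x$. Indeed, a small displacement of the
points is induced by a diffeomorphism which is a translation near each point and
the identity outside small discs. After pulling back, the quadratic form of $H$
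has a fixed domain and coefficients smooth in $x$. We can therefore
differentiate the expansions (\ref{local}) at fixed $z$ by means of
(\ref{ladder}). The result is again a solution, and is identified by its
singular terms:
\begin{align}
\partial_jR(z,y)&=-\tfrac m2\sum_I(E_j)_{II}\,\kappa_I\,f_I(z)\,e_I(y)^\dagger\,,
\label{dR}\\
\partial_je_I&=-\tfrac m2\sum_Jf_J\,(E_jM)_{JI}\,,\qquad
\bd_jf_I=-\tfrac m2\sum_Je_J\,(E_jM^{-1})_{JI}\,.
\label{def}
\end{align}
When we take the coefficients $c$ of (\ref{def}), the left hand sides contain
extra terms from $\partial_jw_{\alpha+1}=-\frac m2w_\alpha$ and
$\bd_jw_{\alpha-1}=-\frac m2w_\alpha$. Using (\ref{inverse}) for the first of
them, we find
\EQ
\partial_jM=\tfrac m2\,[E_j,P]\,M\,,\qquad
\bd_jP=\tfrac m2\left(E_j-ME_jM^{-1}\right).
\label{MP}
\EN
Eliminating $P$ gives the closed system
\EQ
\bd_l\left(\partial_jh\;h^{-1}\right)=\tfrac{m^2}4\left[hE_lh^{-1},E_j\right].
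\label{tt}
\EN
The first of Eqs.\,(\ref{MP}) shows that the real function $\det h$ does not
depend on $x$. Since $h$ depends only on $mx$ and tends to the identity at large
$m$, we have $\det h=1$.

At $y=z$ the kernel (\ref{dR}) is $O(1/|z-x_j|)$ near $x_j$, bounded near the
other points and exponentially small at infinity, locally uniformly in $x$. We
may then differentiate $\Xe$ under the trace. Eq.\,(\ref{ef}) gives
$\partial_j\Xe=-m\partial_m\left(\frac m2\tr E_jP\right)$, and inserting this in
(\ref{Ups}) we get
\EQ
\partial_j\Upsilon=-\frac m2\,\tr E_jP\,.
\label{grad}
\EN
For $r=1$ this is the relation which defines the $\tau$-function
$\tau=e^{-\Upsilon}$ of Refs.\,\cite{SMJ,Palmer}. In particular, for $N=2$ our
$\Upsilon$ is the function $\Upsilon_{\alpha,\alpha'}$ of (\ref{two}). Finally,
(\ref{MP}) and (\ref{grad}) yield
\EQ
\partial_j\bd_l\Upsilon=\frac{m^2}4
\left[\tr\big(E_jhE_lh^{-1}\big)-\tr E_jE_l\right].
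\label{levi}
\EN

\vspace{.3cm}
{\bf 4.}\,\,
We can now prove (A) and (B), starting with the spinor theories. A field $u$ is
in the domain of $QQ^\dagger$ when $\partial u$ is in the domain of $Q$. In the
expansion (\ref{local}) this requires $a=c=0$ and leaves $b$ and $d$ free.
Therefore
\EQ
R_-(z,y)=R(z,y)-\sum_{I,J}e_J(z)\,(M^{-1})_{JI}\,\kappa_I\,e_I(y)^\dagger\,.
\EN
By (\ref{ee}) and $\det h=1$,
\EQ
m^2\,\Tr(R_--R)=\tfrac12\,m\partial_m\ln\det h+\sum_I\alpha_I=\sum_I\alpha_I\,.
\label{index}
\EN
The $\varepsilon$-dependent term in (\ref{Z}) is thus a sum of contributions from
the individual operators. It cancels in $Z/\prod_jZ_j$, which proves
(\ref{main}) in all cases. It survives in the one-point function, where it gives
the scaling dimension $S\alpha(\delta_{S,\varepsilon}-\alpha)$ found in
\cite{DMM}.

Next take $\xi\in{\mathbb C}^N$ and set $\Xi=\sum_j\xi_jE_j$. We work in an
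orthonormal basis of eigenvectors of $h$, with eigenvalues $e^{y_a}$. Since
$\Xi$ commutes with $\Xi^\dagger$,
\[
\sum_{a,b}|\Xi_{ab}|^2(y_b-y_a)=\tr\big([\Xi^\dagger,\Xi]\ln h\big)=0\,.
\]
Subtracting this from the contraction of (\ref{levi}) with $\xi$, we obtain
\EQ
\sum_{j,l}\xi_j\bar\xi_l\,\partial_j\bd_l\Upsilon
=\frac{m^2}4\sum_{a,b}|\Xi_{ab}|^2
\left[e^{y_b-y_a}-1-(y_b-y_a)\right]\ \ge\ 0\,.
\label{pos}
\EN
This completes the proof of (A).

Consider now $\Upsilon(e^sx)$ for complex $s$. It is subharmonic in $s$ by (A).
It does not depend on ${\rm Im}\,s$, because that variable only rotates the
configuration. It is therefore a convex function of ${\rm Re}\,s=\ln t$. A convex
function which tends to zero at $+\infty$ is non-increasing and non-negative.
Explicitly, two integrations give
\EQ
\Upsilon(x)=m^2\int_1^\infty dt\;t\ln t\,
\left[\tr\big(\Xi h\Xi^\dagger h^{-1}\big)-\tr\Xi\Xi^\dagger\right],
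\qquad\Xi=\sum_jx_jE_j\,,
\label{rep}
\EN
where $h$ is evaluated at $tx$. This is the $N$-point version of the Painlev\'e
representation of (\ref{two}), in a form whose integrand is non-negative.

By (\ref{Ups}),
\EQ
-t\partial_t\Upsilon(tx)=\sum_jX(g_j)-\Xe(tm)\,,
\EN
and by (\ref{IR}) the right hand side tends to $\gamma$ as $t\to0$. In particular
$\gamma\ge0$, and $\gamma=0$ forces $\Upsilon=0$. The function $\Xe$ is analytic
for $m>0$ by (\ref{FK}), so that it is strictly monotonic when $\gamma>0$. This
proves (B).

Statement (B) says that the effective dimension $\Xe$ of any group of disorder
operators moves monotonically from the sum of the individual dimensions to the
dimension of the fused operator. As an application, take the real scalar field
and a union $A$ of $p$ intervals. The R\'enyi entropy $S_n$ of integer order
$n\ge2$ is $-\Upsilon/2(n-1)$, up to a term independent of the positions. The
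monodromies at the $2p$ endpoints are cyclic permutations, with
$X=(n^2-1)/6n$, and $g_\infty=1$. Hence $t\partial_tS_n(tA)$ decreases strictly
from $p(n+1)/6n$ to zero. The case $p=1$ was solved in \cite{CH}.

\vspace{.3cm}
{\bf 5.}\,\,
We turn to (C). With the notation (\ref{kbeta}) we have
$\gamma=k+\beta^2-\sum_j\alpha_j^2$. The function $W$ depends only on $mx$ and is
proportional to $m^\gamma$. By (B), $\Upsilon+\ln W$ is then non-decreasing in
$m$, so that
\EQ
{\cal C}=\lim_{m\to0}\,(\Upsilon+\ln W)
\EN
exists in $[-\infty,\infty)$. We have to show that ${\cal C}=0$. We first show
that ${\cal C}$ does not depend on $x$, and then that it does not change when two
operators are fused.

\medskip
{\em Independence of the positions.} Fix $j$, write $\alpha=\alpha_j$, and
rescale $f_j$ to $F=\Gamma(\alpha)(m/2)^{1-\alpha}f_j$. Its leading term at $x_j$
is $\zeta^{\alpha-1}$. If $p$ is the coefficient of $\zeta^\alpha$ in $F$,
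Eq.\,(\ref{grad}) reads
\EQ
\partial_j\Upsilon=-\alpha\,p\,.
\label{p}
\EN
Put $F=\eta\,\zeta^{\alpha-1}+v$, where $\eta$ is a fixed cutoff function equal
to one near $x_j$. Then $v$ is in the domain of $H$, and $(H+m^2)v$ has fixed
compact support and bounded $L^2$ norm for $m\le1$. Since the total charge is not
an integer, we have the Hardy inequality
\EQ
\int\frac{|v|^2}{1+|z|^2}\,d^2z\le{\rm const}\int|\nabla v|^2\,d^2z\,.
\EN
Outside a large disc this follows from the angular Fourier expansion. Inside, it
then follows from the Poincar\'e inequality for $|v|$.

Both integrals therefore stay bounded as $m\to0$, locally uniformly in $x$. Every
weak limit of $F$ is harmonic, tends to zero at infinity, and is bounded apart
from the term $\zeta^{\alpha-1}$ at $x_j$. By the maximum principle there is at
most one such field $F_0$. Elliptic regularity then gives $F\to F_0$ uniformly on
a small circle around $x_j$. It follows that $p$ converges to the coefficient
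$p_0$ of $\zeta^\alpha$ in $F_0$, and stays bounded locally uniformly in $x$.

The field $F_0$ can be written down. Let $d\nu=|\omega(y)|^{-2}d^2y$, and let
$K(z,y)=\sum_{a<k}\pi_a(z)\overline{\pi_a(y)}$, where the $\pi_a$ are an
orthonormal basis for the polynomials of degree less than $k$ with respect to
$\nu$. With $\omega_j=\prod_{l\ne j}(x_j-x_l)^{\alpha_l}$ we claim that
\EQ
F_0(z)=\frac{\omega(z)}{\omega_j}
\left[\frac1{z-x_j}-\int d\nu(y)\,\frac{K(x_j,y)}{z-y}\right].
\label{F0}
\EN
This field is harmonic, because
$\bd F_0=-\pi K(x_j,z)/(\omega_j\bar\omega)$ is antiholomorphic. Near $x_l$ the
integral is $O(1+\rho^{1-2\alpha_l}|\ln\rho|)$, so the local conditions hold.
To check the decay we use the fact that $K$ reproduces the polynomial
$(1-y^k/z^k)/(z-y)$ in $y$. The square bracket then equals
\[
z^{-k}\left[\frac{x_j^k}{z-x_j}-\int d\nu(y)\,\frac{y^kK(x_j,y)}{z-y}\right]
=O\big(|z|^{-k-2\beta}+|z|^{-k-1}\ln|z|\big)\,,
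\]
while $\omega=O(|z|^{k+\beta})$. This proves (\ref{F0}).

Averaging $\zeta^{-\alpha}F_0$ over a shrinking circle around $x_j$ gives
\EQ
p_0=\sum_{l\ne j}\frac{\alpha_l}{x_j-x_l}
+{\rm p.v.}\!\int d\nu(y)\,\frac{K(x_j,y)}{y-x_j}\,,
\EN
where the principal value excludes a small disc centred at $x_j$. On the other
hand, differentiating (\ref{W}) gives
\EQ
\frac1\alpha\,\partial_j\ln W=\sum_{l\ne j}\frac{\alpha_l}{x_j-x_l}
+{\rm p.v.}\!\int d\nu(y)\,\frac{K(y,y)}{y-x_j}\,.
\EN
The difference of the two integrals is the trace of the map
$\pi(y)\mapsto[\pi(y)-\pi(x_j)]/(y-x_j)$ on polynomials of degree less than $k$.
This map lowers the degree, so its trace vanishes. By (\ref{p}), the gradient of
$\Upsilon+\ln W$ tends to zero as $m\to0$, and is locally bounded uniformly in
$m$. Hence ${\cal C}$ depends only on the charges.

\medskip
{\em Two operators.} From now on a subscript on $\Upsilon$, $W$, $\gamma$ and
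${\cal C}$ indicates the number of operators. Let
$\bar\alpha=\alpha_1+\alpha_2\ne1$ and $\xi=x_1-x_2$. For $\bar\alpha<1$ it is
known that \cite{BT,LZ,DMM}
\EQ
e^{-\Upsilon_2}\sim\frac{\V(\bar\alpha)}{\V(\alpha_1)\V(\alpha_2)}\,
|\xi|^{2\alpha_1\alpha_2}=W_2\,,\qquad m|\xi|\to0\,.
\label{known}
\EN
For $\bar\alpha>1$ we use the symmetry $\alpha_j\to1-\alpha_j$ of $\Upsilon_2$,
which is complex conjugation in (\ref{loops}). With
$\lambda(a)=\Gamma(a)/\Gamma(1-a)$ we have
\begin{gather*}
B_{00}=\tfrac12\,\lambda(1-\alpha_1)\,\lambda(1-\alpha_2)\,
\lambda(\bar\alpha-1)\,|\xi|^{2-2\bar\alpha}\,,\\
\V(1-a)=(m/2)^{1-2a}\,\lambda(a)\,\V(a)\,.
\end{gather*}
These relations show that $W_2$ has the same symmetry. Thus
$\Upsilon_2+\ln W_2\to0$ at short distances in both ranges.

\medskip
{\em Fusion.} Let $N\ge3$ and $\bar\alpha\ne1$. The subscript $N-1$ will refer to
the configuration in which the first two operators are replaced by a single one
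at $x_2$, with charge equal to the fractional part of $\bar\alpha$. As $\xi\to0$
at fixed $m$,
\EQ
\Upsilon_N-\Upsilon_2\to\Upsilon_{N-1}\,,\qquad W_N/W_2\to W_{N-1}\,.
\label{fusion}
\EN
The first limit follows from (\ref{loops}) by dominated convergence. Indeed, the
integrand of $\Upsilon_N-\Upsilon_2$ vanishes unless the disc of the loop contains
one of $x_3,\dots,x_N$ together with some other point. Moreover $n_1=n_2$ for
$\xi$ small enough, for almost every loop.

The second limit is immediate for $\bar\alpha<1$, where $B$ is continuous at
$\xi=0$. For $\bar\alpha>1$ we compute $\det B$ in the basis $(z-x_2)^a$. The
entry $B_{00}$ diverges like $|\xi|^{2-2\bar\alpha}$, and is asymptotic to the
two-point integral times $\prod_{l\ge3}|x_2-x_l|^{-2\alpha_l}$. The entries
$B_{0a}$ with $a\ge1$ are
$O(|\xi|^{3-2\bar\alpha}+|\ln|\xi||)=o(B_{00}^{1/2})$, and do not contribute to
leading order. The remaining block tends to the matrix (\ref{gram}) of the fused
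configuration. The factor $\prod_{l\ge3}|x_2-x_l|^{-2\alpha_l}$ replaces
$\bar\alpha$ by $\bar\alpha-1$ in the product over pairs in (\ref{W}), and
(\ref{fusion}) follows.

We have to exchange the limits $\xi\to0$ and $m\to0$, and (A) and (B) allow us to
do so. For $\xi$ in a small disc around zero, define
\EQ
u_m(\xi)=\Upsilon_N+\ln W_2+\gamma_{N-1}\ln m\,.
\EN
For $\xi\ne0$ this function is subharmonic by (A), since $W_2$ is proportional to
$(m|\xi|)^{\gamma_2}$. By (\ref{fusion}) and the two-point result it extends
continuously to $\xi=0$, with the value $\Upsilon_{N-1}+\gamma_{N-1}\ln m$. It is
therefore subharmonic in the whole disc.

Since $\gamma_N=\gamma_2+\gamma_{N-1}$, statement (B) shows that $u_m$ decreases
as $m$ decreases. Its limit $u_0$ is then subharmonic or identically $-\infty$.
Denoting by $\hat W$ the value of $W$ at $m=1$, we have
\EQ
u_0(\xi)={\cal C}_N-\ln(\hat W_N/\hat W_2)\quad(\xi\ne0)\,,\qquad
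u_0(0)={\cal C}_{N-1}-\ln\hat W_{N-1}\,.
\EN
The value of a subharmonic function at a point is the limit of its averages over
shrinking circles. The second limit in (\ref{fusion}) now gives
${\cal C}_N={\cal C}_{N-1}$.

If none of the partial sums $\alpha_1+\dots+\alpha_j$ is an integer, we fuse the
operators in order and reach ${\cal C}_2=0$. Otherwise we first use
${\cal C}_{N+1}={\cal C}_N$ to split $\alpha_1$ into $\alpha_1-\delta$ and
$\delta$, with $\delta$ small and generic. We then fuse in order, leaving
$\delta$ for last. In all cases ${\cal C}=0$. This proves (C), and the bounds
(\ref{bounds}) follow from (B) and (C). They are saturated at large and at short
distances.

\vspace{.3cm}
{\bf 6.}\,\,
We can now answer the question raised in \cite{DMM}. In the setting of (C), the
kernel of $Q$ is trivial. The kernel of $Q^\dagger$ consists of the square
integrable antiholomorphic fields, and is spanned by
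\EQ
\bar z^a/\overline{\omega(z)}\,,\qquad a=0,\dots,k-1\,.
\label{zero}
\EN
These are zero modes of the Aharonov--Casher type \cite{AC}, and $2\pi B$ is
their Gram matrix. By (\ref{IR}) and (\ref{index}), in the spinor theories
\EQ
\lim_{m\to0}m\partial_m\ln Z=-S\left[k+\beta-\beta(1-\beta)\right]
=-S\,(k+\beta^2)\,.
\EN
Each zero mode contributes exactly $1$ to $m\,\Tr(D+m)^{-1}$, and this accounts
for the term $k$. The rest of the spectrum gives $-S\beta^2$, the dimension of
$\Phi_\beta$. The leading operator produced by the fusion is thus $\Phi_\beta$,
with a coefficient that contains $m^{-Sk}$.

The zero modes enter the action only through the mass term. For the ordinary
fermion their amplitudes are Grassmann variables. Integrating over them gives
$\det(mB)$, which is a term of order $k$ in the expansion around the massless
theory. For $k=1$ it is the first order correction discussed in \cite{DGM}.

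For the bosonic ghost the amplitudes are ordinary complex numbers, and (C) can be
written as
\EQ
\Big\langle\prod_j\tilde\Phi_{\alpha_j}(x_j)\Big\rangle\sim
\frac{\prod_j\V(\alpha_j)}{\V(\beta)}\,
\prod_{i<j}|x_i-x_j|^{-2\alpha_i\alpha_j}
\int_{{\mathbb C}^k}\frac{d^{2k}\phi}{\pi^k}\;e^{-m\,\phi^\dagger B\phi}\,.
\label{ghost}
\EN
When the total charge exceeds one, the massless functional integral has $k$ flat
complex directions and diverges. The mass regulates the divergence and leaves the
factor $1/\det(mB)$. This is a negative power of the coupling, which explains why
no finite order of conformal perturbation theory produces it.

For two operators with $1<\alpha+\alpha'<2$ there is one zero mode, and $B$ is
proportional to $|x|^{2-2(\alpha+\alpha')}$. Eq.\,(\ref{ghost}) then gives the
power $|x|^{-2[\alpha\alpha'+1-(\alpha+\alpha')]}$, whose origin was left open in
\cite{DMM}.

Statements (A) and (B), including the exponent $\gamma$, hold also for integer
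total charge and for non-commuting monodromies. We have not determined the short
distance amplitude in those cases, nor the logarithmic factors that can accompany
it.

\begin{thebibliography}{99}
\bibitem{DMM} G. Delfino, P. Mosconi and G. Mussardo, {\em Correlation functions
of disorder operators in massive ghost theories}, hep-th/0209154.
\bibitem{SMJ} M. Sato, T. Miwa and M. Jimbo, {\em Holonomic quantum fields III,
IV}, Publ. RIMS 15 (1979) 577 and 871; M. Jimbo, T. Miwa and M. Sato, Publ. RIMS
17 (1981) 137.
\bibitem{BL} D. Bernard and A. LeClair, Nucl. Phys. B 426 (1994) 534; erratum,
B 498 (1997) 619.
\bibitem{DGM} G. Delfino, P. Grinza and G. Mussardo, {\em On the fermion-boson
correspondence for correlation functions of disorder operators}, hep-th/0203063.
\bibitem{Palmer} J. Palmer, {\em Tau functions for the Dirac operator in the
Euclidean plane}, Pacific J. Math. 160 (1993) 259.
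\bibitem{CV} S. Cecotti and C. Vafa, {\em Ising model and $N=2$ supersymmetric
theories}, hep-th/9209085.
\bibitem{BT} E.L. Basor and C.A. Tracy, Int. J. Mod. Phys. A 7, Suppl. 1A (1992)
83.
\bibitem{LZ} S. Lukyanov and A.B. Zamolodchikov, Nucl. Phys. B 493 (1997) 571.
\bibitem{BMW} R. Bauerschmidt, S. Mason and C. Webb, {\em Twisted Dirac operators
and fractional correlations of the massless sine-Gordon model at the free fermion
point}, arXiv:2508.14806.
\bibitem{Palmer2} J. Palmer, {\em Short distance asymptotics of Ising
correlations}, nlin/0107014.
\bibitem{CDO} A. Comtet, J. Desbois and S. Ouvry, J. Phys. A 23 (1990) 3563;
C. Garban and J.A. Trujillo Ferreras, Commun. Math. Phys. 264 (2006) 797.
\bibitem{CGK} F. Camia, A. Gandolfi and M. Kleban, {\em Conformal correlation
functions in the Brownian loop soup}, arXiv:1501.05945.
\bibitem{CH} H. Casini and M. Huerta, J. Stat. Mech. (2005) P12012.
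\bibitem{AC} Y. Aharonov and A. Casher, Phys. Rev. A 19 (1979) 2461.
\end{thebibliography}

\end{document}
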